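\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand{\Tor}[4]{\operatorname{Tor}_{#1}^{#2}(#3,#4)}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\xla}{\xleftarrow}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Remark}{Remark}

\numberwithin{equation}{theorem}

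\begin{document}

\title[Raising operators and trivial extensions]{Raising operators on Tor and \\ trivial extensions of DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avramov, Iyengar, Nasseh, and Sather-Wagstaff proved that two finite modules of infinite projective
dimension over a local ring have unbounded Tor, provided the Koszul complex of the ring is a
suitable trivial extension. We give a short proof. The hypothesis produces a natural injective operator
that raises degrees on $\mathrm{Tor}(k,-)$, where $k$ is the residue field. The conclusion then follows from
naturality and the K\"unneth formula.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$. We are interested in the
following property, called Tor-friendliness in \cite{AINS2}: For all finite $R$-modules $M$ and $N$,
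\begin{equation}
\tag{$*$}
\Tor{}RMN \text{ is bounded only if $\pdim_RM$ or $\pdim_RN$ is finite.}
\end{equation}
Complete intersections of codimension at least two do not have it; see \cite{AB}. It was established for
hypersurfaces by Huneke and Wiegand \cite{HW}, for the other Golod rings by Jorgensen \cite{Jo}, and for trivial
extensions $S\ltimes k$ by Nasseh and Yoshino \cite{NY}.

Avramov, Iyengar, Nasseh, and Sather-Wagstaff \cite{AINS} brought these cases together by proving $(*)$ when the Koszul
complex of $R$ is quasi-isomorphic, as a differential graded (DG) algebra, to a trivial extension by a non-zero
vector space. They compute Tor over retracts and over trivial extensions of DG algebras, construct syzygies of DG
modules from minimal semifree resolutions, and move the problem up and down a Koszul extension. For Golod rings,
$(*)$ also follows from recent work of Kobayashi and Mifune \cite{KM}, which rests on Lescot's theorem on Golod modules.

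Our purpose is to prove the main theorem of \cite{AINS}, which is Theorem~\ref{th:local} below, and its DG version,
Theorem~\ref{th:koszul}, without any of these tools. There are two steps. First, the hypothesis gives an injection
$\Tor iRkT\to\Tor{i+p}RkT$, for a fixed $p\ge1$, that is natural in the complex $T$ and is defined when $i$ is large
compared with $\sup\hh T$. Second, if $T=M\otimes^{\mathbf L}_RN$ has bounded homology, then the operator acts on
\[
\Tor{}RkT\cong\Tor{}RkM\otimes_k\Tor{}RkN\,.
\]
On a product of two classes of high degree, naturality prevents it from raising the degree of either factor. As it
raises the total degree, it must annihilate the product. By injectivity, one of the two factors is bounded.

The injections themselves are of a familiar kind. Splitting off a copy of $k$ is the idea behind \cite{NY}, and
Cuong and Kobayashi \cite{CK}, extending work of Lescot, use such injections to compare Betti numbers. What we add is the use
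of their naturality, in Theorem~\ref{th:operator}. That theorem also yields $(*)$ when a syzygy of $k$ is a direct summand
of a later one, as was anticipated in \cite{CK}; see Proposition~\ref{pr:syzygy}.

\section{Raising operators}

\emph{All DG algebras in this paper are graded-commutative.} The standard facts about DG modules that we use are
listed in the appendix.

In this section $B$ is a DG algebra with $B_{<0}=0$, equipped with a morphism $B\to k$ to a field. Unadorned tensor
products are taken over $B$.

\begin{chunk}
A \emph{raising operator} for $B$ consists of integers $c\ge0$ and $p\ge1$ and homomorphisms
\[
\sigma\colon\Tor iBkT\lra\Tor{i+p}BkT\,,
\]
one for each DG $B$-module $T$ and each $i>c+\sup\hh T$. They are required to commute with the maps induced by a
morphism $T'\to T$ in each degree $i$ where $\sigma$ is defined for both $T'$ and $T$. The operator is
\emph{injective} if every map $\sigma$ is.
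\end{chunk}

\begin{theorem}
\label{th:operator}
Assume that $B$ has an injective raising operator.

If $M$ and $N$ are DG $B$-modules for which $\hh M$, $\hh N$, and $\Tor{}BMN$ are bounded above, then
$\Tor{}BkM$ or $\Tor{}BkN$ is bounded above.
\end{theorem}

The proof uses truncations. When $B$ is a ring, these are the usual hard truncations of complexes of free modules.

\begin{chunk}
\label{ch:truncation}
Let $F$ be a DG $B$-module with a chosen semibasis. Since $B_{<0}=0$, the basis elements of degree at most $m$ span a
semifree DG submodule $F^{\les m}$. For every DG $B$-module $T$ one has
\begin{equation}
\label{eq:bound}
\sup\hh{F^{\les m}\otimes T}\le m+\sup\hh T\,.
\end{equation}
Indeed, the semibasis filters $F^{\les m}\otimes T$ with successive quotients $\shift^jT$ for various $j\le m$, and
homology commutes with direct limits. Also, $k\otimes F^{\les m}$ is the subcomplex $(k\otimes F)_{\les m}$ of
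$k\otimes F$, so
\begin{equation}
\label{eq:image}
\hh{k\otimes F^{\les m}}\lra\hh{k\otimes F}\quad\text{has image}\quad\HH{\les m}{k\otimes F}\,.
\end{equation}
\end{chunk}

\begin{proof}[Proof of Theorem~\emph{\ref{th:operator}}]
Let $F$ and $G$ be semifree resolutions of $M$ and $N$, and set $U=\hh{k\otimes F}$ and $V=\hh{k\otimes G}$.
The K\"unneth formula over $k$ gives
\[
\Tor{}Bk{F\otimes G}=\hh{(k\otimes F)\otimes_k(k\otimes G)}=U\otimes_kV\,.
\]
Pick $t\ge0$ such that $F$, $G$, and $F\otimes G$ have no homology in degrees above $t$. If neither $U$ nor $V$ is
bounded above, there are non-zero elements $u\in U_m$ and $v\in V_n$ with $m,n>c+t$. By \eqref{eq:bound}, the operator
$\sigma$ is defined in degree $m+n$ for each of the three DG modules in the diagram
\[
F^{\les m}\otimes G\lra F\otimes G\longleftarrow F\otimes G^{\les n}\,.
\]
By \eqref{eq:image} and the K\"unneth formula, the maps induced by these arrows on $\Tor{}Bk-$ have images
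$U_{\les m}\otimes_kV$ and $U\otimes_kV_{\les n}$. The element $u\otimes v$ lies in both images, so by naturality
$\sigma(u\otimes v)$ does too. Thus
\[
\sigma(u\otimes v)\in(U_{\les m}\otimes_kV)\cap(U\otimes_kV_{\les n})=U_{\les m}\otimes_kV_{\les n}\,.
\]
The last space is zero in degree $m+n+p$. Hence $\sigma(u\otimes v)=0$, which contradicts the injectivity of $\sigma$.
\end{proof}

Here is the model for the construction in the next section.

\begin{example}
Let $S$ be a local ring with residue field $k$ and set $R=S\ltimes k$. Then $k$ is a direct summand of the maximal ideal
$\fm$ of $R$. For $i>\sup\hh T$, the sequence $0\to\fm\to R\to k\to0$ gives an injective raising operator
\[
\Tor iRkT\hookrightarrow\Tor iR{\fm}T\cong\Tor{i+1}RkT\,.
\]
\end{example}

\section{Koszul extensions}

We now obtain raising operators from trivial extensions. The terminology is that of \cite{AINS}.

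\begin{chunk}
A DG algebra $B$ is \emph{local} if $B_{<0}=0$, the ring $B_0$ is noetherian local, $\HH0B\ne0$, and each $\HH iB$ is
finite over $\HH0B$. The notation $(B,\fn,k)$ means that $k$ is the residue field of $B_0$ and $\fn$ is the kernel of the
augmentation $B\to k$.

Let $(A,\fm,k)$ be a local DG algebra and $W$ a complex of $k$-vector spaces. The \emph{trivial extension} $A\ltimes W$
is the complex $A\oplus W$, made into a DG algebra by letting $A$ act on $W$ through $k$ and setting $W^2=0$.

A \emph{Koszul extension} $C$ of $B$ is obtained by adjoining finitely many exterior variables of positive odd degrees,
one at a time, each having as differential a cycle of the DG algebra already constructed. One has $C_{<0}=0$ and $C_0=B_0$.
The square-free monomials in the variables, ordered by degree, form a finite semibasis of $C$ over $B$.
\end{chunk}

\begin{theorem}
\label{th:koszul}
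Let $(B,\fn,k)$ be a local DG algebra. Suppose it has a Koszul extension $C$ that is quasi-isomorphic to $A\ltimes W$, for a
local DG algebra $(A,\fm,k)$ and a complex of $k$-vector spaces $W$ with $\hh W\ne0$.

Let $M$ and $N$ be DG $B$-modules such that $\hh M$, $\hh N$, and $\Tor{}BMN$ are bounded. Then
$\Tor{}BkM$ or $\Tor{}BkN$ is bounded above. If $\hh M$ and $\hh N$ are also degreewise finite, then $M$ or $N$ is perfect.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:operator}, and by \ref{ch:perfect} for the last assertion, it suffices to construct an injective raising
operator for $B$.

Choose $d$ with $\HH dW\ne0$. As $\hh W$ embeds into $\hh C$, we have $d\ge0$. Consider the exact sequence of DG
$(A\ltimes W)$-modules
\[
0\lra\fm\oplus W\lra A\ltimes W\lra k\lra0\,.
\]
The sum on the left is one of DG submodules, because $\fm W=0$. The action on $W$ factors through $k$, so $\shift^dk$
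is a direct summand of $W$.

Let $\Phi\colon\dcat{A\ltimes W}\to\dcat C\to\dcat B$ be the equivalence from \ref{ch:equivalence}, followed by restriction of
scalars. It takes $A\ltimes W$ to $C$. The homology of $\Phi(k)$ is a simple $\HH0C$-module, placed in degree zero. Since
$\HH0B\to\HH0C$ is surjective, this module is simple over $\HH0B$, so $\Phi(k)\simeq k$ by \ref{ch:heart}. Applying $\Phi$
to the sequence above, we get an exact triangle in $\dcat B$
\begin{equation}
\label{eq:triangle}
Y\lra C\lra k\lra\shift Y\,,\quad\text{where $\shift^dk$ is a direct summand of $Y$.}
\end{equation}

Let $c$ be the largest degree in the semibasis of $C$ over $B$. When $i>c+\sup\hh T$, formula \eqref{eq:bound} gives
$\Tor jBCT=0$ for all $j\ge i$. As $d\ge0$, the connecting map in the next display is then bijective:
\[
\Tor iBkT\cong\Tor{i+d}B{\shift^dk}T\hookrightarrow\Tor{i+d}BYT\xla{\ \cong\ }\Tor{i+d+1}BkT\,.
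\]
All the maps are natural in $T$, so they define an injective raising operator with $p=d+1$.
\end{proof}

\begin{remark}
The theorem contains \cite[Theorem 4.2]{AINS}, where $\hh A$ and $\hh W$ are also assumed to be bounded.

The proof in \cite{AINS} treats $C$ as a local DG algebra, but the wording there does not exclude variables of negative odd
degree. Our argument covers these as well. The DG $B$-module $C$ remains finite semifree. Each cycle in $C_0$ is the sum of
an element of $B_0$ and a nilpotent cycle, so simple $\HH0C$-modules remain simple over $\HH0B$, and we still get
\eqref{eq:triangle}. Only the case $d<0$ is new. The composite $\shift^{-1}k\to Y\to\shift^dk$ is zero in homology, because
$\hh C\to k$ is surjective, and so for $d<0$ it is zero by \ref{ch:heart}. The retraction $Y\to\shift^dk$ therefore factors through
$C$. Thus $\shift^dk$ is a direct summand of $C$, and $\Tor{}BkM$ is bounded above by \eqref{eq:bound}.
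\end{remark}

\section{Local rings}

In this section $(R,\fm,k)$ is a noetherian local ring, viewed as a local DG algebra in degree zero. The Koszul complex
$K^R$ on a minimal generating set of $\fm$ is a Koszul extension of $R$. A finite $R$-module $M$ has finite projective
dimension when $\Tor{}RkM$ is bounded, as one sees from its minimal free resolution; so \ref{ch:perfect} is not needed here.
We write $\Omega^jk$ for the $j$th syzygy in the minimal free resolution of $k$.

The two preceding theorems have the following direct consequences.

\begin{proposition}
\label{pr:syzygy}
The ring $R$ has property $(*)$ in each of the following cases:
\begin{enumerate}[\quad\rm(a)]
\item $R$ is Golod;
\item $\Omega^ak$ is isomorphic to a direct summand of $\Omega^bk$ for some $0\le a<b$.
\end{enumerate}
\end{proposition}

\begin{Remark}
Case (a) is the result of \cite{HW} and \cite{Jo}, and we deduce it as is done in \cite[Proposition 5.2]{AINS}.

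Condition (b) is studied by Cuong and Kobayashi \cite{CK}, who suggest that it should imply $(*)$. It holds for
$S\ltimes k$, for non-trivial fiber products, and for Burch rings. For these rings $(*)$ was proved in \cite{NY}, \cite{NS},
and \cite{DKT}, respectively.
\end{Remark}

\begin{proof}
(a) For a Golod ring, $K^R$ is quasi-isomorphic to $k\ltimes W$ for some graded vector space $W$; see \cite[2.3]{Av}.
If $W=0$, then $R$ is regular. Otherwise Theorem~\ref{th:koszul} applies.

(b) For a complex $T$ and $i>a+\sup\hh T$, dimension shifting along the minimal resolution of $k$ gives the isomorphisms in
\[
\Tor iRkT\cong\Tor{i-a}R{\Omega^ak}T\hookrightarrow\Tor{i-a}R{\Omega^bk}T\cong\Tor{i+b-a}RkT\,.
\]
This is an injective raising operator, so Theorem~\ref{th:operator} applies.
\end{proof}

We finish with the main theorem of \cite{AINS}, which is Theorem 5.3 there. A \emph{minimal Cohen presentation} of the
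completion $\wh R$ is an isomorphism $\wh R\cong P/I$, where $(P,\fp,k)$ is a regular local ring and $I\subseteq\fp^2$.

\begin{theorem}
\label{th:local}
Let $R$ be a local ring with a minimal Cohen presentation $\wh R\cong P/I$ such that
\begin{enumerate}[\quad\rm(a)]
\item a minimal $P$-free resolution $D$ of $\wh R$ carries a DG algebra structure; and
\item there is an isomorphism of graded $k$-algebras $\Tor{}P{\wh R}k\cong A\ltimes W$, where $A$ is a graded $k$-algebra
and $W$ is a non-zero graded $A$-module annihilated by $A_{\ges1}$.
\end{enumerate}

For finite $R$-modules $M$ and $N$, boundedness of $\Tor{}RMN$ implies that $\pdim_RM$ or $\pdim_RN$ is finite.
\end{theorem}

\begin{proof}
We identify $K^R$ in the standard way, as in \cite{AINS}. Lift the generators of $\fm$ that define $K^R$ to elements of $\fp$.
As $I\subseteq\fp^2$, these generate $\fp$ minimally, so their Koszul complex $K^P$ resolves $k$ over $P$. There are morphisms of
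DG algebras
\[
K^R\lra\wh R\otimes_RK^R\cong\wh R\otimes_PK^P\longleftarrow D\otimes_PK^P\lra D\otimes_Pk=\Tor{}P{\wh R}k\,.
\]
The first arrow is a quasi-isomorphism because $\wh R$ is flat over $R$ and $\hh{K^R}$ has finite length. The other two are
quasi-isomorphisms because $K^P$ and $D$ are bounded complexes of free $P$-modules. The equality holds by the minimality of $D$.

Thus $K^R$ is quasi-isomorphic to $A\ltimes W$. By (b), the algebra $A$ is finite dimensional and non-negatively graded, with
$A_0=k$. So it is a local DG algebra with zero differential, and it acts on $W$ through $k$. Now apply Theorem~\ref{th:koszul}
with $B=R$ and $C=K^R$.
\end{proof}

\appendix

\section{On differential graded modules}

We fix terminology and state the general facts used above. Background on semifree resolutions and derived categories can
be found in \cite[\S3]{ABIM} and \cite{Ke}.

\begin{chunk}
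Gradings are homological, and $(\shift M)_i=M_{i-1}$. For a graded object $H$ we set $\sup H=\sup\{i\mid H_i\ne0\}$. The
homology of a DG $B$-module $M$ is \emph{degreewise finite} if each $\HH iM$ is finite over $\HH0B$.

A \emph{semibasis} of a DG $B$-module $F$ is a well-ordered homogeneous basis, such that the differential of each basis element is a
$B$-linear combination of earlier ones. If one exists, $F$ is \emph{semifree}; if a finite one exists, $F$ is \emph{finite semifree}.
Direct summands of finite semifree DG modules, and DG modules quasi-isomorphic to them, are \emph{perfect}. Tensor products
of semifree DG modules are semifree.

Every DG module has a semifree resolution, and $\Tor{}BLT$ is computed by resolving either argument. It is a functor of both
arguments on the derived category $\dcat B$. An exact triangle in the first argument gives a long exact sequence that is natural
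in the second.
\end{chunk}

\begin{chunk}
\label{ch:equivalence}
Restriction of scalars along a quasi-isomorphism of DG algebras is an exact equivalence of derived categories; see
\cite[3.6.2]{ABIM}. Consequently, if $C'$ and $C$ are \emph{quasi-isomorphic}, meaning that a chain of quasi-isomorphisms of DG
algebras joins them, then there is an exact equivalence $\dcat{C'}\to\dcat C$. It takes $C'$ to $C$ and preserves homology,
naturally and compatibly with the induced isomorphism $\hh{C'}\cong\hh C$.
\end{chunk}

\begin{chunk}
\label{ch:heart}
When $B_{<0}=0$, soft truncations of DG $B$-modules are DG $B$-modules. It follows that a DG module $L$ with homology only in
degree zero is isomorphic in $\dcat B$ to $\HH0L$, with $B$ acting through $\HH0B$. If $L'$ is another such DG module, then
morphisms $L\to L'$ in $\dcat B$ are determined by their effect on homology, and morphisms $L\to\shift^jL'$ are zero for $j<0$.
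\end{chunk}

The last fact is well known; compare \cite[Proposition 4.4]{AINS}. It serves only for the final assertion of
Theorem~\ref{th:koszul}, and we include a proof.

\begin{chunk}
\label{ch:perfect}
Let $(B,\fn,k)$ be a local DG algebra and $M$ a DG $B$-module with $\hh M$ degreewise finite and bounded below. If $\Tor{}BkM$ is
bounded above, then $M$ is quasi-isomorphic to a finite semifree DG module.

Indeed, we may assume $\hh M\ne0$. Let $j$ be the least integer with $\HH jM\ne0$. Right exactness and Nakayama's Lemma give
\[
\Tor{<j}BkM=0\quad\text{and}\quad\Tor jBkM\cong k\otimes_{\HH0B}\HH jM\ne0\,.
\]
We argue by induction on the number of degrees in which $\Tor{}BkM$ is non-zero. Cycles that lift a basis of $\Tor jBkM$ define a
morphism $\shift^jB^r\to M$. Its cone $M'$ has degreewise finite and bounded below homology, and satisfies
$\Tor{}Bk{M'}\cong\Tor{>j}BkM$. So $M'$ is acyclic or is covered by the induction hypothesis; either way, it is quasi-isomorphic to
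a finite semifree DG module. The same then holds for $M$, which is the cone of a morphism $\shift^{-1}M'\to\shift^jB^r$ in $\dcat B$.
\end{chunk}

\end{document}
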